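\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\nV}{\Vert V\Vert_{\infty}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{A short proof of impulse output rapid stabilization\\ for heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Phung, Wang and Xu showed that a heat equation with a bounded potential can be
stabilized at any rate $\gamma$ by periodic impulses on one open set, computed
from earlier snapshots on another. We give a short, self-contained proof of
their theorem, for the same feedback law and with the same decay constant. One
weighted identity yields impulses which cancel the low modes exactly, and one
algebraic identity shows that the period map is a contraction. The proof also
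lowers the bound on the feedback norm from $Ce^{C\gamma}$ to
$Ce^{C\sqrt{\gamma}}$, which is in general its true order.
\end{abstract}

\section{Introduction}

Consider a bounded connected open set $\Omega\subset\mathbb{R}^{d}$, $d\geq1$,
of class $C^{2}$, and a potential $V\in L^{\infty}(\Omega)$. All functions are
real-valued. The operator
\[
A:=\Delta-V,\qquad D(A)=H^{2}(\Omega)\cap H_{0}^{1}(\Omega),
\]
is self-adjoint in $L^{2}(\Omega)$. For an open set $\omega\subset\Omega$, the
extension by zero from $L^{2}(\omega)$ to $L^{2}(\Omega)$ is written
$1_{\omega}$, so that $1_{\omega}^{\ast}$ is the restriction to $\omega$. Given
a period $T>0$ and nonempty open sets $\omega_{1},\omega_{2}\subset\Omega$, we
study the system
\begin{equation}\label{loop}
\left\{
\begin{array}{ll}
y'(t)=Ay(t), & t>0,\ t\neq T,2T,\dots,\\[2pt]
y(nT)=y(nT_{-})+1_{\omega_{2}}\F\big(1_{\omega_{1}}^{\ast}y(nT-\frac{T}{2})\big),
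& n=1,2,\dots,
\end{array}
\right.
\end{equation}
with $y(0)\in L^{2}(\Omega)$. Here $y(nT_{-})$ is a limit from the left, and
the feedback law $\F$ is a bounded linear map from $L^{2}(\omega_{1})$ to
$L^{2}(\omega_{2})$.

The symbols $\Vert\cdot\Vert$ and $\langle\cdot,\cdot\rangle$ refer to
$L^{2}(\Omega)$, or to $L^{2}(\omega)$ when they carry the subscript $\omega$.
Operator norms are also written $\Vert\cdot\Vert$. We fix an orthonormal basis
$\{\xi_{j}\}_{j\geq1}$ of $L^{2}(\Omega)$ with
\[
-A\xi_{j}=\lambda_{j}\xi_{j},\qquad
-\nV<\lambda_{1}\leq\lambda_{2}\leq\cdots\to\infty,
\]
and put $E_{\Lambda}:=\mathrm{span}\{\xi_{j}:\lambda_{j}\leq\Lambda\}$. Note
that $\Vert e^{tA}\Vert\leq e^{t\nV}$.

For every $\gamma>0$, Phung, Wang and Xu \cite{PWX} built a finite-rank law
$\F$ out of minimal norm impulse controls. Their main result
\cite[Theorem 5.1]{PWX} says that the solutions of (\ref{loop}) then obey
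\[
\Vert y(t)\Vert\leq e^{T(\gamma+\nV)}(1+\Vert\F\Vert)\,e^{-\gamma t}\Vert y(0)\Vert,
\qquad t\geq0,
\]
and that $\Vert\F\Vert\leq Ce^{C\gamma}$, with an explicit dependence on $T$,
$d$ and $\nV$. Our purpose is a simpler proof. The full statement is
Theorem~\ref{main} below. It keeps the hypotheses, the law $\F$ and the decay
estimate, and it has $\sqrt{\gamma}$ instead of $\gamma$ in the bound for
$\Vert\F\Vert$.

The original proof imports a parabolic observation estimate at one time from
\cite{PWZ}. It converts this into a spectral inequality, and then back into a
parabolic estimate with a free H\"older exponent. The controls come from a
penalized dual problem and an optimization over that exponent. An inverse
source problem then provides an estimate of the state.

The simplification rests on the fact that only eigenfunctions have to be
steered. By the spectral inequality, $\xi_{j}$ agrees up to very high modes
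with a function supported in $\omega$. The right multiple of this function is
already an admissible impulse, since the heat flow damps what is left. Its
norm bounds that of the minimal norm control, which therefore need not be
characterized. When the admissibility conditions are substituted in the period
map, the slow modes cancel. In this way the parabolic observation estimates,
the dual problems and the inverse source problem all disappear. We also prove
the spectral inequality, from three integrations by parts, so that no result on
unique continuation or controllability is quoted.

The following notes place the argument among earlier works.

\begin{enumerate}
\item The feedback law, its parameters, and the idea of comparing the states at
the times $nT+T/4$ belong to \cite{PWX}. We know of no other proof of their
theorem. The route through an observation estimate and duality was followed for
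sampled-data controls by Lin, Liu and Wang \cite{LLW}, whose controls are
finite sums of restricted eigenfunctions, and for degenerate equations with
state feedback by Buffe and Phung \cite{BP}; see also \cite{ZEO}. Yan and Yu
\cite{YY} characterize impulse stabilizability by weak observability and by
Riccati equations.

\item For $V=0$, the spectral inequality and the extra variable used to prove
it come from \cite{LR,LZ,JL}. The version with $\nV^{2/3}$ appears in
\cite{PWX}, and unbounded potentials are treated in \cite{LT}. That one global
Carleman estimate on a cylinder is enough is known from the work of Boyer,
Hubert and Le Rousseau \cite{BHL}; see also \cite{Bo}. The Morse function and
the type of multiplier are those of Fursikov and Imanuvilov \cite{FI}.
Section~2 is a stripped-down form of this method, and we claim no new principle
there.

\item Cancelling the low modes and letting the others dissipate is the idea of
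Lebeau and Robbiano \cite{LR}, used here once and with a single impulse. Xiang
\cite{X} applied the spectral inequality directly to rapid stabilization, and
obtained the cost $Ce^{C\sqrt{\gamma}}$ for a state feedback acting at all
times. We have not seen this cost stated for the system (\ref{loop}).
\end{enumerate}

Section 2 proves the spectral inequality and Section 3 derives the impulse
controls from it. The stabilization theorem is stated and proved in Section 4.

\section{Observation of low frequencies}

This section contains all the unique continuation that we need.

\begin{thm}\label{spec}
For each nonempty open set $\omega\subset\Omega$ there is
$C_{0}=C_{0}(\Omega,\omega)>0$ such that, for all $\Lambda\geq0$ and
$u\in E_{\Lambda}$,
\[
\Vert u\Vert\leq D_{\Lambda}\Vert1_{\omega}^{\ast}u\Vert_{\omega},
\qquad\text{where }\ D_{\Lambda}:=e^{C_{0}(1+\nV^{2/3}+\sqrt{\Lambda})}.
\]
\end{thm}

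\noindent Proof. We work on the cylinder $Q:=\Omega\times(0,3)$, with outer
normal $\nu$. For functions on $Q$, the gradient, the Laplacian and the Hessian
(written with two primes) are taken in all the variables $(x,s)$. The positive
constants $c$ and $C$ depend only on $\Omega$ and $\omega$.

\step{Step 1: The weight.}

There is $\rho\in C^{\infty}(\mathbb{R}^{d})$ such that $\partial_{\nu}\rho<0$
on $\partial\Omega$ and the critical points of $\rho$ in $\overline{\Omega}$
form a finite subset of $\omega$. Indeed, mollifying the signed distance to
$\partial\Omega$ (positive in $\Omega$) gives the first property. By Sard's
theorem, $\nabla\rho$ has arbitrarily small regular values $p$. Subtracting
$p\cdot x$ keeps the first property and makes the critical points
nondegenerate. So $\overline{\Omega}$ contains finitely many of them, and none
is on $\partial\Omega$. As $\Omega$ is connected, they can be carried into
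$\omega$ by a diffeomorphism which is the identity outside a compact subset of
$\Omega$. (If $d\geq2$, push them one at a time along arcs which avoid the
others. If $d=1$, compress an interval containing them.) It remains to compose
$\rho$ with the inverse of this diffeomorphism.

Normalize $\rho$ so that $0\leq\rho\leq1$ on $\overline{\Omega}$. Take
$\chi\in C_{c}^{\infty}(\omega;[0,1])$ equal to $1$ at the critical points, and
set
\[
\psi(x,s):=\rho(x)-s\chi(x)-s^{2}.
\]
On $\overline{Q}$, the derivative $\partial_{s}\psi=-\chi-2s$ vanishes only
where $s=\chi(x)=0$, and there $\nabla_{x}\psi=\nabla\rho\neq0$. Thus
$\nabla\psi\neq0$ on $\overline{Q}$. Moreover,
\begin{gather}
\partial_{\nu}\psi\leq0\quad\text{on }\partial Q\setminus(\omega\times\{0\}),
\label{sign}\\
\psi\geq-2\quad\text{for }s\leq1,\qquad\qquad\psi\leq-3\quad\text{for }s\geq2.
\label{gap}
\end{gather}
Let $B$ bound the operator norm of $\psi''$ on $\overline{Q}$, and fix $\mu$
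with $\mu|\nabla\psi|^{2}>2B$ on $\overline{Q}$. Put $\varphi:=e^{\mu\psi}$ and
$m:=2B\mu\varphi$. Since
$\varphi''=\mu\varphi(\psi''+\mu\nabla\psi\otimes\nabla\psi)$, we have
\begin{equation}\label{convex}
\begin{gathered}
2\varphi''+mI\geq0,\\
(2\varphi''-mI)(\nabla\varphi,\nabla\varphi)
\geq2\mu\varphi\,(\mu|\nabla\psi|^{2}-2B)\,|\nabla\varphi|^{2}\geq c.
\end{gathered}
\end{equation}

\step{Step 2: For all $w\in H^{2}(Q)\cap H_{0}^{1}(Q)$ and $\tau\geq C$,}
\begin{equation}\label{carl}
\tau^{3}\int_{Q}e^{2\tau\varphi}w^{2}\leq
C\int_{Q}e^{2\tau\varphi}|\Delta w|^{2}
+e^{C\tau}\int_{\omega}|\partial_{s}w(x,0)|^{2}dx.
\end{equation}

Put $v:=e^{\tau\varphi}w$ and $q:=\Delta\varphi+m$. Then
$e^{\tau\varphi}\Delta w-\tau mv=X+\tau Y$, where
\[
X:=\Delta v+\tau^{2}|\nabla\varphi|^{2}v,\qquad
Y:=-2\nabla\varphi\cdot\nabla v-qv.
\]
On $\partial Q$ we have $v=0$ and $\nabla v=(\partial_{\nu}v)\nu$. The
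divergence theorem, for $W^{1,1}$ fields on the Lipschitz domain $Q$, gives
\begin{align*}
-2\int_{Q}\Delta v\,\nabla\varphi\cdot\nabla v
&=\int_{Q}\big(2\varphi''(\nabla v,\nabla v)-\Delta\varphi\,|\nabla v|^{2}\big)
-\int_{\partial Q}\partial_{\nu}\varphi\,|\partial_{\nu}v|^{2},\\
-\int_{Q}qv\,\Delta v
&=\int_{Q}\big(q|\nabla v|^{2}-\tfrac{1}{2}(\Delta q)v^{2}\big),\\
\int_{Q}|\nabla\varphi|^{2}v\,Y
&=\int_{Q}(2\varphi''-mI)(\nabla\varphi,\nabla\varphi)\,v^{2}.
\end{align*}
Add the first two lines to $\tau^{2}$ times the third. The interior terms in
$\nabla v$ sum to $(2\varphi''+mI)(\nabla v,\nabla v)$, so (\ref{convex}) yields
\[
\int_{Q}XY\geq(c\tau^{2}-C)\int_{Q}v^{2}
-\int_{\partial Q}\partial_{\nu}\varphi\,|\partial_{\nu}v|^{2}.
\]
On the other hand,
\[
4\tau\int_{Q}XY\leq\int_{Q}(X+\tau Y)^{2}
\leq2\int_{Q}e^{2\tau\varphi}|\Delta w|^{2}+C\tau^{2}\int_{Q}v^{2}.
\]
By (\ref{sign}), $\partial_{\nu}\varphi$ can be positive only on
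$\omega\times\{0\}$, where $|\partial_{\nu}v|=e^{\tau\varphi}|\partial_{s}w|$.
The last two displays therefore give (\ref{carl}) for large $\tau$.

\step{Step 3: Sums of eigenfunctions.}

Let $u=\sum_{\lambda_{j}\leq\Lambda}a_{j}\xi_{j}$ and
$\sigma:=1+\nV^{2/3}+\sqrt{\Lambda}$. Define
\[
U(\cdot,s):=\sum_{\lambda_{j}\leq\Lambda}a_{j}
\frac{\sinh(\kappa_{j}s)}{\kappa_{j}}\,\xi_{j},\qquad
\kappa_{j}:=\sqrt{\lambda_{j}+\nV}\in(0,\sigma].
\]
Then $\Delta U=(V+\nV)U$, $U(\cdot,0)=0$ and $\partial_{s}U(\cdot,0)=u$. By
orthogonality,
\[
s\Vert u\Vert\leq\Vert U(\cdot,s)\Vert\leq se^{\sigma s}\Vert u\Vert,\qquad
\Vert\partial_{s}U(\cdot,s)\Vert\leq e^{\sigma s}\Vert u\Vert.
\]
Fix a smooth function $\eta$ with $\eta=1$ on $[0,2]$ and $\eta(3)=0$. We apply
(\ref{carl}) to $w:=\eta(s)U$, with $\tau=L\sigma$ for a large constant $L$. We
have
\[
\Delta w=(V+\nV)w+(2\eta'\partial_{s}U+\eta''U).
\]
Since $\tau^{3}\geq L^{3}\nV^{2}$, the first term is absorbed by the left side
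of (\ref{carl}). The second is supported in $s\geq2$. Keeping only $s\leq1$ on
the left side and using (\ref{gap}), we obtain, with $C$ independent of $L$,
\[
e^{2\alpha\tau}\Vert u\Vert^{2}\leq Ce^{2\beta\tau+6\sigma}\Vert u\Vert^{2}
+e^{C\tau}\Vert1_{\omega}^{\ast}u\Vert_{\omega}^{2},\qquad
\alpha:=e^{-2\mu}>\beta:=e^{-3\mu}.
\]
As $\sigma\geq1$, we can fix $L=L(\Omega,\omega)$ so large that the first term
on the right is at most half of the left side. The theorem follows. \fin

\section{Impulse control}

Let the state start from $\xi_{j}$, evolve for a time $t_{1}>0$, receive an
impulse $1_{\omega}f$, and evolve for a further time $t_{2}>0$. Given
$\varepsilon>0$, we call $f\in L^{2}(\omega)$ \emph{admissible} if the final
state satisfies
\begin{equation}\label{adm}
\Vert e^{(t_{1}+t_{2})A}\xi_{j}+e^{t_{2}A}1_{\omega}f\Vert\leq\varepsilon.
\end{equation}

\begin{thm}\label{control}
Suppose that $\Lambda\geq\max\{\lambda_{j},0\}$ and
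$D_{\Lambda}e^{t_{1}\nV-\Lambda t_{2}}\leq\varepsilon$. Then there is a unique
admissible control of minimal norm, and its norm is at most
$e^{-\lambda_{j}t_{1}}D_{\Lambda}$.
\end{thm}

\noindent Proof. By Theorem~\ref{spec}, the linear form
$1_{\omega}^{\ast}u\mapsto\langle\xi_{j},u\rangle$ is well defined on
$1_{\omega}^{\ast}E_{\Lambda}$ and has norm at most $D_{\Lambda}$. It is thus
represented by some $h\in L^{2}(\omega)$ with
$\Vert h\Vert_{\omega}\leq D_{\Lambda}$. This means that $\xi_{j}$ is the
orthogonal projection of $1_{\omega}h$ onto $E_{\Lambda}$. Hence
$\xi_{j}-1_{\omega}h$ lies in $E_{\Lambda}^{\perp}$ and has norm at most
$D_{\Lambda}$. For $f:=-e^{-\lambda_{j}t_{1}}h$, the left side of (\ref{adm})
equals
\[
e^{-\lambda_{j}t_{1}}\Vert e^{t_{2}A}(\xi_{j}-1_{\omega}h)\Vert
\leq e^{t_{1}\nV}e^{-\Lambda t_{2}}D_{\Lambda}\leq\varepsilon.
\]
The admissible controls therefore form a closed convex set containing $f$. Such
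a set has a unique element of minimal norm, and this norm does not exceed
$\Vert f\Vert_{\omega}$. \fin

\section{Main result}

Fix $\gamma>0$. We recall the feedback law of \cite[(5.1)--(5.3)]{PWX}. Its
parameters are
\begin{equation}\label{Keps}
K:=\#\Big\{j:\lambda_{j}<\gamma+\frac{\ln2}{T}\Big\},\qquad
\varepsilon:=\frac{e^{-T(\gamma+\nV+\lambda_{K}/2)}}{6(1+K)}.
\end{equation}
For $1\leq j\leq K$, let $f_{j}\in L^{2}(\omega_{2})$ and
$g_{j}\in L^{2}(\omega_{1})$ be the functions of minimal norm for which
\begin{equation}\label{res}
r_{j}:=e^{TA}\xi_{j}+e^{TA/4}1_{\omega_{2}}f_{j}\qquad\text{and}\qquad
\tilde r_{j}:=e^{TA/2}\xi_{j}+e^{TA/4}1_{\omega_{1}}g_{j}
\end{equation}
have norm at most $\varepsilon$. These are the controls of Section 3 with
$(\omega,t_{1},t_{2})$ equal to $(\omega_{2},3T/4,T/4)$ and
$(\omega_{1},T/4,T/4)$. The law is
\begin{equation}\label{law}
\F(p):=-\sum_{j=1}^{K}e^{\lambda_{j}T/2}\langle g_{j},p\rangle_{\omega_{1}}f_{j},
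\qquad p\in L^{2}(\omega_{1}),
\end{equation}
with $\F=0$ if $K=0$.

To make the cost explicit, let $C_{0}$ be the larger of the constants of
Theorem~\ref{spec} for $\omega_{1}$ and $\omega_{2}$. Let $\ell$ be the side of
a cube containing $\Omega$, and put $N:=8C_{0}+2\sqrt{d\ell+4}$. These three
numbers do not depend on $\gamma$, $T$ or $V$.

\begin{thm}\label{main}
For every $\gamma>0$, the law (\ref{law}) is well defined and has the following
properties.
\begin{description}
\item[$(i)$] For all solutions of (\ref{loop}) and all $t\geq0$,
\[
\Vert y(t)\Vert\leq e^{T(\gamma+\nV)}(1+\Vert\F\Vert)\,e^{-\gamma t}\Vert y(0)\Vert.
\]
\item[$(ii)$] With $R:=1+\frac{1}{T}+\nV^{2/3}+\sqrt{\gamma}$,
\[
\Vert\F\Vert\leq(\ell R)^{d}\exp\big(\tfrac{1}{2}T\nV+4C_{0}NR\big).
\]
In particular, $\Vert\F\Vert$ is bounded both by $Ce^{C\sqrt{\gamma}}$ and by
$Ce^{C\gamma}$, for a constant $C=C(\Omega,\omega_{1},\omega_{2},d,T,\nV)$.
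\end{description}
\end{thm}

\noindent Proof. If $K=0$, then $\lambda_{1}>\gamma$ and both claims are
immediate. Let $K\geq1$.

\step{Step 1: Existence and cost of the law.}

We have $1\leq R\leq TR^{2}$ and $\gamma+\frac{\ln2}{T}+\nV\leq R^{2}$. By the
min-max principle, $\lambda_{j}+\nV$ is at least the $j$-th Dirichlet
eigenvalue of the cube. These eigenvalues are $\pi^{2}|k|^{2}/\ell^{2}$ with
$k\in\{1,2,\dots\}^{d}$, so $K\leq(\ell R)^{d}$ and $\ln(1+K)\leq d\ell R$. It
follows that
\[
T\nV+\ln\frac{1}{\varepsilon}\leq\ln6+d\ell R+2TR^{2}\leq(d\ell+4)TR^{2}.
\]
Take $\Lambda:=N^{2}R^{2}\geq\lambda_{K}$. Then $D_{\Lambda}\leq e^{2C_{0}NR}$,
and by the choice of $N$,
\[
\frac{\Lambda T}{4}-\ln D_{\Lambda}\geq\frac{N(N-8C_{0})}{4}\,TR^{2}
\geq(d\ell+4)TR^{2}.
\]
So Theorem~\ref{control} applies. The controls exist, are unique, and satisfy
$\Vert f_{j}\Vert_{\omega_{2}}\leq e^{-3\lambda_{j}T/4}D_{\Lambda}$ and
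$\Vert g_{j}\Vert_{\omega_{1}}\leq e^{-\lambda_{j}T/4}D_{\Lambda}$. This gives
$(ii)$:
\[
\Vert\F\Vert\leq\sum_{j=1}^{K}e^{-\lambda_{j}T/2}D_{\Lambda}^{2}
\leq(\ell R)^{d}e^{T\nV/2}e^{4C_{0}NR}.
\]

\step{Step 2: The period map is a contraction.}

By (\ref{loop}), $y(nT+T/4)=M^{n}y(T/4)$, where
\[
M:=e^{TA}+e^{TA/4}1_{\omega_{2}}\F1_{\omega_{1}}^{\ast}e^{TA/4}.
\]
Insert (\ref{law}) and (\ref{res}), and use the symmetry of $e^{TA/4}$. For
$z\in L^{2}(\Omega)$,
\begin{align*}
Mz&=e^{TA}z+\sum_{j=1}^{K}
\big\langle\xi_{j}-e^{\lambda_{j}T/2}\tilde r_{j},z\big\rangle
\big(r_{j}-e^{-\lambda_{j}T}\xi_{j}\big)\\
&=\sum_{j>K}e^{-\lambda_{j}T}\langle\xi_{j},z\rangle\xi_{j}\\
&\qquad+\sum_{j=1}^{K}\Big(\langle\xi_{j},z\rangle r_{j}
+e^{-\lambda_{j}T/2}\langle\tilde r_{j},z\rangle\xi_{j}
-e^{\lambda_{j}T/2}\langle\tilde r_{j},z\rangle r_{j}\Big).
\end{align*}
For $j>K$ we have $e^{-\lambda_{j}T}\leq\frac{1}{2}e^{-\gamma T}$. For
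$j\leq K$ we have $|\lambda_{j}|\leq\lambda_{K}+2\nV$, so (\ref{Keps}) gives
\[
\varepsilon\leq e^{|\lambda_{j}|T/2}\varepsilon\leq
\delta:=\frac{e^{-\gamma T}}{6(1+K)}<1.
\]
Each of the $3K$ terms of the last sum thus has norm at most
$\delta\Vert z\Vert$. Hence
\begin{equation}\label{contr}
\Vert M\Vert\leq\tfrac{1}{2}e^{-\gamma T}+3K\delta\leq e^{-\gamma T}.
\end{equation}

\step{Step 3: Decay at all times.}

Let $n\geq1$ and $z:=y(nT-3T/4)$. By (\ref{contr}),
\[
\Vert z\Vert\leq e^{-(n-1)\gamma T}e^{T\nV/4}\Vert y(0)\Vert.
\]
Both $y(nT_{-})=e^{3TA/4}z$ and
$y(nT)=e^{3TA/4}z+1_{\omega_{2}}\F1_{\omega_{1}}^{\ast}e^{TA/4}z$ have norm at
most $e^{3T\nV/4}(1+\Vert\F\Vert)\Vert z\Vert$. So the inequality in $(i)$
holds at $nT_{-}$ and at $nT$. It also holds at $t=0$. On each interval
$[nT,(n+1)T)$, $n\geq0$, the function
\[
t\mapsto e^{2\gamma t}\Vert y(t)\Vert^{2}
=\sum_{j\geq1}e^{2\gamma t-2\lambda_{j}(t-nT)}\langle y(nT),\xi_{j}\rangle^{2}
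\]
is convex, hence bounded by the larger of its limits at the two ends. This
proves $(i)$. \fin

\begin{rem}\upshape
Although this is not needed above, the exponent $\sqrt{\gamma}$ cannot be
lowered when $\omega_{1}$ is not dense in $\Omega$. To see it, we use the kind
of test function which shows that the spectral inequality is sharp (see
\cite{JL} and \cite[Proposition 5.5]{LL}). Fix $T$, $V$ and
$z\in C_{c}^{\infty}(\Omega\setminus\overline{\omega_{1}})$ with
$\Vert z\Vert=1$. For $\gamma\geq1$, let $u$ be the projection of
$e^{A/\sqrt{\gamma}}z$ onto $E_{\gamma}$, so that
$\Vert u-e^{A/\sqrt{\gamma}}z\Vert\leq e^{-\sqrt{\gamma}}$. By the maximum
principle, $|e^{tA}z|$ is at most $e^{t\nV}$ times the convolution of $|z|$
with the heat kernel of $\mathbb{R}^{d}$. Hence
$\Vert1_{\omega_{1}}^{\ast}u\Vert_{\omega_{1}}\leq Ce^{-c\sqrt{\gamma}}$, with
$c,C>0$ independent of $\gamma$. Applying (\ref{contr}) to
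$e^{-TA/4}u\in E_{\gamma}$, we get
\[
\Vert e^{3TA/4}u\Vert\leq Ce^{T\nV/4}e^{-c\sqrt{\gamma}}\Vert\F\Vert
+e^{-3\gamma T/4}\Vert u\Vert.
\]
As $\gamma\to\infty$ we have $u\to z$, and $e^{3TA/4}z\neq0$. Therefore
$\liminf_{\gamma\to\infty}e^{-c\sqrt{\gamma}}\Vert\F\Vert>0$.
\end{rem}

\begin{thebibliography}{PWX}

\bibitem[Bo]{Bo} F. Boyer, Controllability of linear parabolic equations and
systems, lecture notes, Universit\'e de Toulouse.

\bibitem[BHL]{BHL} F. Boyer, F. Hubert and J. Le Rousseau, Discrete Carleman
estimates for elliptic operators and uniform controllability of
semi-discretized parabolic equations, J. Math. Pures Appl., 93 (2010),
240--276.

\bibitem[BP]{BP} R. Buffe and K. D. Phung, A spectral inequality for
degenerated operators and applications, arXiv:1803.07296 (2018).

\bibitem[FI]{FI} A. V. Fursikov and O. Yu. Imanuvilov, Controllability of
evolution equations, Lecture Notes Series, 34, Seoul National University, 1996.

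\bibitem[JL]{JL} D. Jerison and G. Lebeau, Nodal sets of sums of
eigenfunctions, in Harmonic analysis and partial differential equations,
Univ. Chicago Press, 1999, 223--239.

\bibitem[LT]{LT} K. Le Balc'h and L. Thabouti, Elliptic $L^{p}$ Carleman
estimates near the boundary, quantitative unique continuation, and applications
to controllability and stabilization, arXiv:2611.11410 (2026).

\bibitem[LR]{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de
la chaleur, Comm. Partial Differential Equations, 20 (1995), 335--356.

\bibitem[LZ]{LZ} G. Lebeau and E. Zuazua, Null-controllability of a system of
linear thermoelasticity, Arch. Rational Mech. Anal., 141 (1998), 297--329.

\bibitem[LL]{LL} J. Le Rousseau and G. Lebeau, On Carleman estimates for
elliptic and parabolic operators. Applications to unique continuation and
control of parabolic equations, ESAIM: COCV, 18 (2012), 712--747.

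\bibitem[LLW]{LLW} P. Lin, H. Liu and G. Wang, Output feedback stabilization
for heat equations with sampled-data controls, arXiv:1807.01220 (2018).

\bibitem[PWX]{PWX} K. D. Phung, G. Wang and Y. Xu, Impulse output rapid
stabilization for heat equations, J. Differential Equations, 263 (2017),
5012--5041. Numbering refers to arXiv:1611.10075.

\bibitem[PWZ]{PWZ} K. D. Phung, L. Wang and C. Zhang, Bang-bang property for
time optimal control of semilinear heat equation, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire, 31 (2014), 477--499.

\bibitem[X]{X} S. Xiang, Quantitative rapid and finite time stabilization of
the heat equation, ESAIM: COCV, 30 (2024), article 40.

\bibitem[YY]{YY} Q. Yan and H. Yu, Exponential stabilization on infinite
dimensional system with impulse controls, arXiv:2105.04930 (2021).

\bibitem[ZEO]{ZEO} W. Zouhair, G. El Guermai and I. Ouelddris, Finite-time
stabilization via impulse control of degenerate singular parabolic equations,
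arXiv:2604.01311 (2026).

\end{thebibliography}
\end{document}
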